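# Exact boundary of the anticipated synchronization regime and law of the anticipation time in the coupled FitzHugh–Nagumo model for neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two FitzHugh–Nagumo neurons in a master–slave configuration, driven by the same white noise of intensity $D$, with coupling strength $\kappa$ and feedback delay $\tau$. Their anticipated synchronization regime is known from simulations. We determine it rigorously in the limit of slow recovery and weak noise. If $\kappa\tau<\pi/2$, however weak the coupling, the slave follows the future of the master for a stretched exponentially long time, with no extra and no missed spikes. If $\kappa\tau>\pi/2$, this tracking fails before every spike. Inside the regime, successive anticipation times are, to leading order, independent Gaussian variables with mean $\tau$ and standard deviation $\Sigma\sqrt D$. We give a formula for $\Sigma$ and show that it diverges as $\kappa^{-3/2}$ at weak coupling and with exponent $1/2+8/(4+\pi^2)$ at the boundary.

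*Keywords:* synchronization, excitability, noise, time delay, slow–fast systems

A dynamical system can be made to run ahead of the system that drives it. Voss [1] observed that the scheme

$$\dot{\mathbf x}=\mathbf f(\mathbf x),\qquad \dot{\mathbf y}=\mathbf f(\mathbf y)+\mathbf K[\mathbf x(t)-\mathbf y(t-\tau)]$$

has the solution $\mathbf y(t)=\mathbf x(t+\tau)$, and that this solution can be stable.

A common random input destroys the exact solution. Nevertheless, Ciszak et al. [2] found that a slave neuron still fires ahead of its master. Toral et al. [3] characterized this regime numerically for FitzHugh–Nagumo neurons, through the relative number $R$ of erroneous spikes and the mean $\langle t\rangle$ and standard deviation $\sigma$ of the anticipation time. Later work attributed the effect to a lowered threshold of the slave [4], and Mayol et al. [5] mapped the regime numerically for several kinds of forcing. Analytical boundaries are known for linear systems [6,7]. In particular, Calvo et al. [6] obtained the condition $\kappa\tau<\pi/2$ for a particle in uniform motion, and a stricter condition when the dynamics has a positive growth rate. We know of no proof of anticipation for the noisy neurons, and of no formula for their boundary or for $\sigma$.

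The linear theory does not apply directly. Every spike crosses a region where the growth rate is positive and may exceed $\kappa$. The master can also linger in that region by following a canard, a trajectory along the repelling branch of its nullcline.

In this paper we show that the noise removes the long canards, and that the boundary is then set by the knee of the nullcline, where the growth rate vanishes. We also obtain the joint law of the anticipation times. That noise drives sample paths away from repelling branches is a theme of Berglund, Gentz and coworkers [8,9], and the firing of a single neuron near the knee is studied in [10].

The model is that of [3]:

$$\begin{aligned}
\dot x_1&=f(x_1)-x_2+I(t), & \dot x_2&=\epsilon(x_1-bx_2),\\
\dot y_1&=f(y_1)-y_2+I(t)+\kappa[x_1(t)-y_1(t-\tau)], & \dot y_2&=\epsilon(y_1-by_2).
\end{aligned}\tag{1}$$

Here $f(x)=-x(x-a)(x-1)$ with $0<a<1$, and $b,\kappa,\tau>0$. The input is $I=I_0+\dot B$, where $B=\sqrt D\,W$ and $W$ is a standard Wiener process. Put

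$$c=\sqrt{1-a+a^2},\qquad v=\frac{1+a-c}{3},\qquad I_c=\frac vb-f(v),\qquad j=b(I_c-I_0).$$

In the variables $u=x_1-v$ and $w=x_2-I_0-f(v)$ the master obeys

$$du=[F(u)-w]\,dt+dB,\qquad \dot w=\epsilon(u+j-bw),\qquad F(u)=u^2(c-u).\tag{2}$$

The knees of $F$ are at $u=0$ and $u=2c/3$. We fix $0<q\le p$ and let $\epsilon\to0$ with

$$\epsilon^p\le D\le\epsilon^q,\qquad 0\le I_c-I_0\le1 .\tag{3}$$

There is then a unique rest state with $u\le0$, and it is linearly stable. Both neurons are in this state for $t\le0$, and $B(t)=0$ for $t\le 0$. The values used in [3] give $I_c\approx0.0308$, just above their $I_0=0.03$.

Fix two levels $0<\theta'<\theta<2c/3$. A neuron fires when its first variable reaches $v+\theta$ for the first time after having been at or below $v+\theta'$. We list *all* firing times of the master as $t^m_1<t^m_2<\dots$, and all those of the slave as $t^s_1<t^s_2<\dots$.

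Let $Q$ be the noiseless upstroke that leaves the knee, $\dot Q=F(Q)$ with $Q(0)=\theta$. It behaves as $1/(c|t|)$ for $t\to-\infty$, and tends to $c$ exponentially for $t\to\infty$. Define $G$ and $\Sigma$ by

$$G'(r)=F'(Q(-r))\,G(r)-\kappa G(r-\tau),\qquad G(0)=1,\quad G(r)=0\ \ (r<0),\tag{4}$$

$$\Sigma^2=\frac1{F(\theta)^2}\int_0^\infty[G(r)-G(r-\tau)]^2\,dr .\tag{5}$$

Finally, set

$$\rho=\epsilon^{\min(1,q)/20},\qquad H=\exp(\rho^{-1/2}).$$

Throughout, $\epsilon$ is sufficiently small. The letter $C$ denotes positive constants that, like those implicit in $O(\cdot)$, do not depend on $\epsilon$, $D$ or $I_0$.

**Theorem 1.** *Let $\kappa\tau<\pi/2$. There are independent standard Gaussian variables $\xi_1,\xi_2,\dots$ such that, with probability at least $1-1/H$:*

*(i) $|\mathbf y(t-\tau)-\mathbf x(t)|\le C\sqrt{D/\rho}$ for all $t\le H$.*

*(ii) Whenever one of $t_i^m$, $t_i^s$ is at most $H$, both are finite and*

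$$\left|\,t^m_i-t^s_i-\tau-\Sigma\sqrt D\,\xi_i\,\right|\le C\sqrt{D\rho}.\tag{6}$$

**Theorem 2.** *Let $\kappa\tau>\pi/2$. There is $\eta>0$, independent of $\epsilon$, $D$ and $I_0$, such that with probability at least $1-1/H$ the following holds. For every $t^m_i\le H$, the error $|y_1(t-\tau)-x_1(t)|$ exceeds $\eta$ somewhere in $[t_i^m-2/\rho,\ t_i^m]$.*

Theorem 1 pairs all spikes up to time $H$. For averages over any diverging number of them, the law of large numbers gives, in probability,

$$R=0,\qquad \langle t\rangle=\tau+o(\sqrt D),\qquad \sigma=(\Sigma+o(1))\sqrt D .\tag{7}$$

The coupling need not exceed the largest growth rate, $\max f'=c^2/3$. This matters because the main example of [3] has $\kappa=0.1$ and $\kappa\tau=0.4$, while $c^2/3\approx0.29$.

We use standard facts on linear delay equations [11,12]. A constant-coefficient equation is exponentially stable if all its characteristic roots have negative real part. For $\kappa\tau>1/e$, the rightmost roots of $\lambda+\kappa e^{-\lambda\tau}=0$ form a simple conjugate pair. This pair crosses the imaginary axis transversally, at $\pm i\kappa$, when $\kappa\tau=\pi/2$, and has positive real part for all larger $\kappa\tau$.

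We begin with the dynamics of the master. Put $\delta=\rho^3$ and $\nu=\sqrt{D/\rho}$, so that $\epsilon\le\rho^{20}$ and $\nu\le\rho^9$. Let $\Omega$ be the event that, up to time $3H$:

- $|B(t)-B(s)|\le\nu|t-s|^{1/3}$ whenever $|t-s|\le1$;
- $u$ never stays in $U=[\delta,\,2c/3-\delta]$ for a time $\delta^{-2}$.

**Lemma 1.** $\mathbb P(\Omega^c)\le e^{-1/(C\rho)}$.

*Proof.* The $1/3$-Hölder seminorm of $W$ on an interval of length 2 has Gaussian tails, by Fernique's theorem. Hence the first condition fails with probability at most $CHe^{-1/(C\rho)}$.

For the second, fix an integer $n\ge0$ and write

$$W(t)=g\,h(t-n)+W^\perp(t),\qquad h(t)=\min(\max(t,0),1).\tag{8}$$

Here $g=W(n+1)-W(n)$ is a standard Gaussian independent of $W^\perp$. Fix $W^\perp$, and suppose that two values $g_1\ne g_2$ both keep $u$ in $U$ during $[n,n+L]$.

Let $(\phi,\psi)$ be the difference of the two solutions divided by $\sqrt D(g_1-g_2)$, with time counted from $n$. It starts from zero and satisfies

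$$\dot\phi=k(t)\phi-\psi+\dot h,\qquad\dot\psi=\epsilon(\phi-b\psi),$$

where $k\ge\min_UF'\ge c\delta$. With $\Lambda=2/(c\delta)$ and $\chi=\phi-\Lambda\psi$,

$$\dot\chi=(k-\Lambda\epsilon)\chi+[(k-\Lambda\epsilon)\Lambda-1+\Lambda\epsilon b]\psi+\dot h,\qquad \dot\psi=\epsilon\chi+\epsilon(\Lambda-b)\psi .$$

Since $k-\Lambda\epsilon\ge c\delta/2$, the off-diagonal coefficients are nonnegative. Therefore $\chi,\psi\ge0$ and $\phi(L)\ge\chi(L)\ge e^{c\delta(L-1)/2}$.

The set $U$ has length less than 1, so $|g_1-g_2|\le D^{-1/2}e^{-c\delta(L-1)/2}$. This also bounds the probability of staying in $U$ during $[n,n+L]$. Take $L=\delta^{-2}-1$, sum over $n\le3H$, and use $D\ge\epsilon^p$. ∎

On $\Omega$, if the drift $F(u)-w$ is at least $m\ge2\nu$ throughout $[s,t]$, then

$$u(t)-u(s)\ge m(t-s)/2-\nu,\tag{9}$$

and likewise with the signs reversed. In particular, $u$ cannot cross a strip wider than $\nu$ against such a drift. For a large constant $K$, the master therefore stays inside the rectangle $|u|\le K$, $|w|\le 2+K/b$. Hence $|\dot w|\le C\epsilon$.

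Define $T$ by $Q(-T)=\rho$, so that $T\sim1/(c\rho)$. We divide time into successive stages.

- A *lower phase*, such as the initial one, lasts until $u$ reaches $\rho$.
- An *upward jump* of duration $2T$ follows.
- An *upper phase* then lasts until $u$ falls to $2c/3-\rho$.
- A *downward jump* of duration $2T$ follows, and a new lower phase begins.

The reflection $(u,w,B)\mapsto(2c/3-u,\ 4c^3/27-w,\ -B)$ preserves the fast equation and exchanges the two kinds of phases and jumps. Let $S(w)$ be the nonpositive root of $F(u)=w$ for $w\ge0$, and put $S(w)=0$ for $w<0$. The function $S$ is Hölder continuous with exponent $1/2$.

**Lemma 2.** *On $\Omega$, up to time $2H$, the following statements and their reflections hold.*

*(a) In a lower phase, $|u-S(w)|\le4\rho$.*

*(b) At the start $s$ of an upward jump, $|w(s)|\le5\delta^2$.*

*(c) During that jump, $|u(t)-Q(t-s-T)|\le C\delta$.*

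*Proof.* We use induction on the stages. Assume that a lower phase begins with $u<\delta$ and $|u-S(w)|\le C\delta$, as the first one does.

(a) Put $d=u-S(w)$. We use $F(u-x)-F(u)\ge cx^2$ for $u\le0\le x$.

If $d\le-3\rho$, the drift is at least $9c\rho^2$. If $d\ge3\rho$, then $S\le-2\rho$ and $w=F(S)$. The drift is then at most $-9c\rho^2$ when $u\le 0$, and at most $-4c\rho^2+c\rho^2$ when $0<u\le\rho$. In all cases it points towards $S$ and has size at least $2\rho^2$.

By (9), over an interval of length $\ell$ on which $|d|\ge3\rho$, the quantity $|d|$ increases by at most

$$\nu-\rho^2\ell+C\sqrt{\epsilon\ell}\le\nu+C\epsilon/\rho^2<\rho .$$

(b) The last passage from $\delta$ to $\rho$ takes place in $U$, so it lasts at most $\delta^{-2}$. If $w(s)>5\delta^2$, the drift on the strip $[\delta,2\delta]$ is below $-\delta^2/2$ during this passage. This contradicts (9).

If $w(s)<-2\delta^2$, then on $[s-\delta^{-3},s]$ the drift exceeds $\delta^2$ whenever $u\le c$. Apply (9) from the last time in this interval at which $u\ge c/2$, or from its left end if there is none. This gives $u(s)\ge c/2-\nu$, again a contradiction.

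(c) Put $d=u-Q(t-s-T)$. Then $\dot d=k(t)d-w+\dot B$ with $k=F'(Q)+O(|d|)$. For $-T\le t'\le t$,

$$\exp\int_{t'}^tF'(Q)=\frac{F(Q(t))}{F(Q(t'))}\le C\rho^{-2}.$$

As long as $|d|\le\rho$, the propagator of $k$ obeys the same bound, because $\rho T\le C$. During the jump, both $w$ and $B(t)-B(s)$ are $O(\delta^2)$. Variation of constants for $d-[B(t)-B(s)]$ gives $|d|\le C\rho^{-2}T\delta^2\le C\delta$, so $|d|$ never reaches $\rho$.

The jump ends with $u=c+O(\delta)$ and $w=O(\delta^2)$. This is the reflected induction hypothesis. ∎

Two consequences will be used. First, by (b), consecutive jumps are at least $1/(C\epsilon)$ apart. Second, on any interval of length at most $1/\rho$:

- if the interval meets no jump, $u$ is within $C\rho$ of a constant at which $F'\le0$;
- if it meets a jump, $u$ is within $C\rho$ of the corresponding translate of $Q$ or of $2c/3-Q$.

We now turn to the errors made by the slave. Let

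$$E(t)=y_1(t-\tau)-x_1(t),\qquad Z(t)=y_2(t-\tau)-x_2(t),\qquad\alpha(t)=F'(u(t)).$$

Both $E$ and $Z$ vanish for $t\le0$. The function $V(t)=E(t)+B(t)-B(t-\tau)$ is differentiable, and (1) gives

$$\dot V=\alpha E-\kappa E(t-\tau)-Z+O(E^2),\qquad \dot Z=\epsilon(E-bZ)\tag{10}$$

as long as $|E|\le1$. On $\Omega$ we have $|V-E|\le C\nu$. The next lemma adapts the classical argument for slowly varying systems [13] to allow for the jumps.

**Lemma 3.** *Let $\kappa\tau<\pi/2$. On $\Omega$, for $s\le t\le2H$, solutions of $\dot e=\alpha e-\kappa e(t-\tau)+r(t)$ satisfy*

$$|e(t)|\le Ce^{-(t-s)/C}\sup_{[s-\tau,s]}|e|+C\sup_{[s,t]}|r| .$$

*The same holds when $\alpha$ is replaced by a translate of $F'(Q(t))$.*

*Proof.* Let $\bar\alpha\le0$ be constant, and suppose that $\lambda=\bar\alpha-\kappa e^{-\lambda\tau}$ with $\operatorname{Re}\lambda\ge0$. Then $|\operatorname{Im}\lambda|\le\kappa$, so $\cos(\tau\operatorname{Im}\lambda)>0$. Taking real parts gives $\operatorname{Re}\lambda<0$, a contradiction. All these constant-coefficient equations are thus exponentially stable.

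By compactness and continuous dependence, there are $M,\eta_0>0$ with the following property. If the coefficient stays within $\eta_0$ of a constant in $[-C,0]$ for a time $M$, the homogeneous equation halves the supremum norm of the history.

Cut time into blocks of length $M$. The function $F'(Q(t))$ tends to $0$ as $t\to-\infty$ and to $-c^2$ as $t\to\infty$. By Lemma 2, all blocks are therefore contracting, except for a bounded number per jump. On those, Gronwall's inequality bounds the growth by a constant. Since jumps are $1/(C\epsilon)$ apart, the homogeneous solutions decay at a uniform exponential rate. Variation of constants handles $r$. ∎

**Lemma 4.** *Let $\kappa\tau<\pi/2$. On $\Omega$, $|E|\le C\nu$ and $|Z|\le C\rho\nu$ for $t\le2H$.*

*Proof.* We work up to the first time at which $|E|=\rho$ or $|Z|=\nu$. Lemma 3, applied to $V$, gives $\sup|E|\le C\nu+C\rho\sup|E|$. Hence $|E|\le C\nu$.

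Cut time into blocks of length $L=1/\rho$. On each of them $Z$ changes by $O(\epsilon L\nu)$. On a block $[t,t+L]$ that meets no jump, $\alpha=\bar\alpha+O(\rho)$ with a constant $\bar\alpha\le0$. Integrating the first equation in (10) gives

$$(\kappa-\bar\alpha)\int_t^{t+L}E=-LZ(t)+O(\nu).$$

The second equation then gives

$$Z(t+L)=\Big[1-\epsilon L\Big(b+\frac1{\kappa-\bar\alpha}\Big)\Big]Z(t)+O(\epsilon\nu),$$

so that $|Z(t+L)|\le(1-\epsilon Lb)|Z(t)|+C\epsilon\nu$.

On a block that meets a jump, the same inequality holds with last term $C\epsilon L\nu$. There is a bounded number of such blocks per jump, and jumps are $1/(C\epsilon)$ apart. Summing the two geometric series gives $|Z|\le C\nu/L+C\epsilon L\nu\le C\rho\nu$. Neither stopping level is reached. ∎

This proves Theorem 1(i), and it also excludes erroneous spikes. Both $u$ and $u+E=y_1(t-\tau)-v$ lie below $\theta'$ in lower phases and above $\theta$ in upper phases. During a jump, both are within $C\delta$ of the same monotone function. Each therefore fires exactly once per upward jump, and never otherwise.

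Let $s_i$ be the start of the $i$th upward jump, and put $\bar t_i=s_i+T$. Since $\dot Q(0)>0$,

$$t_i^m=\bar t_i+O(\delta),\qquad t_i^s+\tau=\bar t_i+O(\delta).\tag{11}$$

To obtain the law of the anticipation time we must resolve the difference between these two corrections.

*Proof of Theorem 1(ii).* Replace $s_i$ by $\min(s_i,\,3H+4iT)$, which changes nothing before $2H$. The $s_i$ are then finite stopping times with $s_{i+1}\ge s_i+4T$. By the strong Markov property, the variables

$$N_i=\int_{s_i}^{\bar t_i}\big[G(\bar t_i-t-\tau)-G(\bar t_i-t)\big]\,dW(t)$$

are independent centred Gaussians. Their variance is $F(\theta)^2\Sigma_T^2$, where $\Sigma_T$ is given by (5) with the integral stopped at $T$. Put $\xi_i=N_i/(F(\theta)\Sigma_T)$.

Equation (4) is the adjoint of $\dot e=F'(Q(t))e-\kappa e(t-\tau)$. That is, $G(r)$ is the response of this equation at time $0$ to a unit impulse at time $-r$. By Lemma 3, $G$ decays exponentially. Hence $\Sigma$ is finite and $\Sigma-\Sigma_T=O(e^{-T/C})$.

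Let $\tilde B(t)=B(\max(t,s_i))-B(s_i)$. Let $\tilde E$ vanish up to time $s_i$ and solve

$$d\tilde E=\big[F'(Q(t-\bar t_i))\tilde E-\kappa\tilde E(t-\tau)\big]dt+d\tilde B(t-\tau)-d\tilde B(t).$$

Then $\tilde E(\bar t_i)=\sqrt D\,N_i$. On $\Omega$, the substitution used in (10), together with Lemma 3, gives $|\tilde E|\le C\nu$ up to time $\bar t_i$.

On $[s_i+\tau,\bar t_i]$ the noise terms cancel in $E-\tilde E$. This difference solves the equation of Lemma 3 with coefficient $F'(Q(t-\bar t_i))$, initial history $O(\nu)$, and forcing

$$[\alpha-F'(Q(t-\bar t_i))]E-Z+O(E^2)=O(\rho\nu).$$

Since $e^{-T/C}\le\rho$, we obtain $E(\bar t_i)=\sqrt D\,N_i+O(\rho\nu)$.

Within a distance $C\delta$ of $\bar t_i$, the increments of $B$ and of $E$ are $O(\nu\delta^{1/3})=O(\rho\nu)$, and the drift of $u$ is $F(\theta)+O(\delta)$. Put $t'=t^s_i+\tau$. By (11) and the identity $u(t^m_i)=\theta=u(t')+E(t')$,

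$$E(t')=u(t_i^m)-u(t')=[F(\theta)+O(\delta)](t_i^m-t')+O(\rho\nu).$$

Therefore $t_i^m-t_i^s-\tau=\Sigma_T\sqrt D\,\xi_i+O(\rho\nu)$. Since $\sqrt D\,|\xi_i|\le C\nu$, we may replace $\Sigma_T$ by $\Sigma$. Finally, $\rho\nu=\sqrt{D\rho}$, which gives (6). ∎

We next show that the boundary is sharp. Before each spike the master spends a long time near the knee, and for $\kappa\tau>\pi/2$ the slave cannot stay there with it.

*Proof of Theorem 2.* Let $\lambda_0$ be a root of $\lambda+\kappa e^{-\lambda\tau}$ with positive real part. Choose $0<\mu<\operatorname{Re}\lambda_0$ such that no root has real part $\mu$. We claim that, for a small fixed $\eta$, any integer $n\ge0$ and any $L\ge2$,

$$\mathbb P\big(|x_1-v|\le2\eta\text{ and }|y_1-v|\le2\eta\text{ on }[n,n+L]\big)\le CD^{-1/2}e^{-\mu L}.\tag{12}$$

Use (8) again, and suppose that both $g_1\ne g_2$ realize this event. Let $\phi$ be the difference of the two vectors $(x_1,x_2,y_1,y_2)$ divided by $\sqrt D(g_1-g_2)$, with time counted from $n$. It vanishes for $t\le0$. On $[0,L]$ it satisfies $|\phi|\le C/(\sqrt D|g_1-g_2|)$ and

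$$\dot\phi=\big(-\phi_2,\ 0,\ -\phi_4+\kappa\phi_1-\kappa\phi_3(t-\tau),\ 0\big)+P(t)\phi+\dot h\,(1,0,1,0),$$

where the matrix $P$ has norm at most $C(\eta+\epsilon)$.

Multiply $\phi$ by a Lipschitz cutoff equal to 1 for $t\le L-1$ and to 0 for $t\ge L$. The product $\psi$ solves the same equation with an extra forcing $r$. This forcing is supported in $[L-1,L+\tau]$ and bounded by $C\sup_{[0,L]}|\phi|$. The Laplace transform of $\psi$ is entire, and

$$\mathcal M(\lambda)\hat\psi=\frac{1-e^{-\lambda}}{\lambda}(1,0,1,0)+\widehat{P\psi}+\hat r,\qquad \det\mathcal M=\lambda^3(\lambda+\kappa e^{-\lambda\tau}),\tag{13}$$

where $\mathcal M$ is the characteristic matrix of the equation with $P=0$.

Write $\|\psi\|$ for the $L^2$ norm of $e^{-\mu t}\psi$. The inverse of $\mathcal M$ is bounded on the line $\operatorname{Re}\lambda=\mu$. For small $\eta$, Plancherel's identity therefore gives $\|\psi\|\le C(1+\|r\|)$.

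The row vector $(\kappa/\lambda_0,\,-\kappa/\lambda_0^2,\,1,\,-1/\lambda_0)$ annihilates $\mathcal M(\lambda_0)$. Applied to the first term on the right of (13), it gives $(1+\kappa/\lambda_0)(1-e^{-\lambda_0})/\lambda_0\ne0$. The Cauchy–Schwarz inequality then yields

$$1\le C(\eta+\epsilon)(1+\|r\|)+C\|r\|,$$

with $C$ independent of $\eta$. For small $\eta$ this forces $\|r\|\ge1/C$. On the other hand, $\|r\|\le Ce^{-\mu L}\sup|\phi|$. Hence $|g_1-g_2|\le CD^{-1/2}e^{-\mu L}$, which proves (12).

On $\Omega$, Lemma 2 gives $|u|\le C\rho$ on $[s_i,s_i+T/2]$, an interval contained in $[t_i^m-2/\rho,t_i^m]$. If $|E|\le\eta$ on this interval, the event in (12) occurs for some $n\le H$ with $L=T/3$. By Lemma 1 and a union bound, the total probability of failure is less than $1/H$. ∎

We now examine how the dispersion $\sigma\simeq\Sigma\sqrt D$ depends on the coupling. The simulations in [3] show that it is small only in an intermediate range of $\kappa$. Formula (5) has the same feature.

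**Theorem 3.** *Fix $\tau$. Then*

$$\Sigma\sim\frac{c\,\tau}{2\,\kappa^{3/2}}\quad(\kappa\to0),\qquad\qquad \Sigma\asymp\Big(\frac\pi2-\kappa\tau\Big)^{-\frac12-\frac8{4+\pi^2}}\quad\Big(\kappa\tau\uparrow\frac\pi2\Big),$$

*where $\asymp$ means that the ratio stays between two positive constants.*

*Proof.* In this proof the constants are uniform in $\kappa$ near the limit considered. Put $m(r)=1/F(Q(-r))$ and $\alpha_0(r)=F'(Q(-r))>0$. Then $m'=\alpha_0m$, and for large $r$ we have $m\sim cr^2$, $\alpha_0\sim2/r$ and $\alpha_0'=O(r^{-2})$.

Write $G=F(\theta)\,mJ$. Then $J=1$ on $[0,\tau]$, and for $r\ge\tau$

$$J'(r)=-k(r)J(r-\tau),\qquad k(r)=\kappa\,\frac{m(r-\tau)}{m(r)}\in(0,\kappa],\qquad k(\infty)=\kappa.\tag{14}$$

*Weak coupling.* As long as $J>0$ and $J(r-\tau)\le2J(r)$, we have $-2\kappa J\le J'\le0$. This implies $J(r-\tau)\le e^{2\kappa\tau}J(r)$. For small $\kappa$ the assumption therefore persists, and $k\le-J'/J\le e^{2\kappa\tau}k$ for $r\ge\tau$.

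It follows that $J(x/\kappa)\to e^{-x}$ and

$$\kappa\,(mJ)'(x/\kappa)\to c(2x-x^2)e^{-x},$$

locally uniformly in $x>0$. The left side is dominated by $C(1+x^2)e^{-x/2}$. The range $r\le\tau$ contributes $O(1)$ to (5). Hence

$$\kappa^3\Sigma^2\to c^2\tau^2\int_0^\infty(2x-x^2)^2e^{-2x}dx=\frac{c^2\tau^2}4 .$$

*The boundary.* Let $\kappa\tau$ range over a short closed interval with right end $\pi/2$. Let $\lambda=-\Gamma+i\omega$, with $\omega>0$, be the rightmost root of $\lambda+\kappa e^{-\lambda\tau}$. Then $\Gamma\asymp\pi/2-\kappa\tau$, and $\omega\tau$ is close to $\pi/2$. Put $\beta=1/(1+\lambda\tau)$.

By the residue theorem, the fundamental solution of $e'=-\kappa e(r-\tau)$ is $2\operatorname{Re}(\beta e^{\lambda r})+O(e^{-\mu r})$, for some fixed $\mu>0$. Define the amplitude

$$A(r)=G(r)-\kappa\int_{r-\tau}^re^{\lambda(r-s-\tau)}G(s)\,ds .$$

It satisfies $A'=\lambda A+\alpha_0G$ and $A(0)=1$. Variation of constants gives

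$$G(r)=2\operatorname{Re}(\beta A(r))+O\Big(e^{-\mu r}+\int_0^re^{-\mu(r-s)}\alpha_0|G|\,ds\Big).\tag{15}$$

We first show that $A$ controls $G$, using the familiar slow oscillation of negative feedback equations [14]. By (14), if $J$ has one sign on $[z-\tau,z)$ and vanishes at $z$, it has the opposite sign on $(z,z+\tau]$. Its zeros are therefore more than $\tau$ apart.

For large $r$ we have $\int_r^{r+\tau}k>1$. If $J$ were positive on $[r-2\tau,r+\tau]$, it would decrease on $[r-\tau,r+\tau]$, and we would get $J(r+\tau)\le J(r)(1-\int_r^{r+\tau} k)<0$. The same applies to $-J$. So every large $r$ lies in $[z,z+3\tau]$ for some zero $z$.

In the integral defining $A(z)$, the function $G$ has one sign, and the phases fill a sector of opening $\omega\tau<\pi$. Thus $|A(z)|\ge C^{-1}\int_{z-\tau}^z|G|>0$. On $[z,z+3\tau]$, Gronwall's inequality gives $|G|\le C|A(z)|$, and then $A(r)=e^{\lambda(r-z)}A(z)+O(|A(z)|/z)$.

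Consequently, $A\neq0$ and $|G|\le C|A|$ for all $r$ beyond a fixed $r_0$. By continuity in $\kappa$ and compactness, $|A(r_0)|\asymp1$.

Now $A'/A=\lambda+O(1/r)$. With $r_0$ large and $\Gamma$ small, this gives $|A(s)|\le e^{\mu(r-s)/2}|A(r)|$ for $r_0\le s\le r$. The remainder in (15) is then $O(|A(r)|/r)$. Writing $\varphi=\arg A$, we obtain

$$\frac{A'}A=\lambda+\alpha_0\big(\beta+\bar\beta e^{-2i\varphi}\big)+O(r^{-2}),\qquad \varphi'=\omega+O(1/r).$$

An integration by parts shows that $\int_{r_0}^r\alpha_0e^{-2i\varphi}$ is bounded. Since $\alpha_0=m'/m$,

$$|A(r)|\asymp r^{2\operatorname{Re}\beta}e^{-\Gamma r}\qquad(r\ge r_0).$$

For $\Gamma>0$, the definition of $A$ and the bound $|G|\le C|A|$ give $\int|A|^2\asymp\int G^2$. Clearly $\Sigma^2\le C\int G^2$. For the converse, write

$$G'=(\alpha_0-\kappa)G+\kappa[G(r)-G(r-\tau)].$$

Here $\alpha_0-\kappa\le-\kappa/2$ for large $r$, so Young's convolution inequality gives $\int G^2\le C(1+\Sigma^2)$. Therefore $\Sigma^2\asymp\Gamma^{-1-4\operatorname{Re}\beta}$. The result follows from $\operatorname{Re}\beta=4/(4+\pi^2)+O(\Gamma)$. ∎

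The exponent is approximately $1.08$. The value $1/2$ would come from the weakly damped oscillation alone. The excess is its amplification during the slow departure from the knee.

Theorems 1 and 2 make no assumption on the firing rate, and apply to whichever spikes occur before $H$. We finally give one range in which the noise is guaranteed to produce very many spikes.

**Proposition 4.** *In addition to (3), let $bc^2<9/2$, $D\ge\epsilon$ and $j\le D^{1/3}$. With probability tending to 1, the master fires at least $\epsilon^3H/C$ times before $H$.*

*Proof.* Let $\Phi_0=w/\epsilon-bu$. Then $d\Phi_0=[u+j-bF(u)]\,dt-b\,dB$. In an upper phase this drift is at least $2c/3-\rho-4bc^3/27\ge1/C$. On $\Omega$, upper phases therefore last at most $C/\epsilon$.

For a lower phase, we stop the process when $u$ reaches $\rho$ or leaves the rectangle introduced after (9). Put

$$\zeta=D^{1/3},\qquad \mathcal G=\{u\ge-3\zeta,\ F(u)-w\ge-3\zeta^2\},\qquad \Phi=\Phi_0+\frac{(u+3\zeta)_+^2}{6\zeta^2}.$$

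Outside $\mathcal G$, Itô's formula shows that the drift of $\Phi$ is at most $u+\zeta-(u+3\zeta)_++\zeta/6\le-\zeta$. Since $|\Phi|\le C/\epsilon$, the mean time needed to enter $\mathcal G$ or be stopped is at most $C/(\epsilon\zeta)$.

Start now from a point of $\mathcal G$ with $u=u_1$. Write $u=u_1+\zeta z$ and measure time in units of $1/\zeta$, so that $z$ is driven by a standard Wiener process. We have $F''\ge c$ for $u\le\rho$, and $\epsilon\le\zeta^3$. Hence, up to time 2, the drift of $z$ is at least

$$kz+cz^2/2-C,\qquad k=F'(u_1)/\zeta\ge-C .$$

Dropping the square bounds $z(1)$ from below by a Gaussian with mean $-C\int_0^1e^{ks}ds$ and variance $\int_0^1e^{2ks}ds$. Its standard deviation is at least $1/C$, and its mean is at most $C$ standard deviations below zero. It therefore exceeds any fixed $M$ with probability bounded below uniformly in $k$.

Take $M$ large. If the Wiener increment stays in $[-1,1]$ during the next unit of time, the quadratic term makes the lower bound for $z$ blow up within that unit. The process must then have been stopped.

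Thus, from any state, the process is stopped within a time $\epsilon^{-2}$ with probability at least $1/C$. By the Markov property and a union bound, the probability that $\Omega$ holds and some lower phase before $H$ lasts longer than $2\epsilon^{-3}$ is at most $CHe^{-1/(C\epsilon)}$. Here the initial phase is counted from $t=0$. Each cycle contains one spike, and the result follows. ∎

In conclusion, for slow recovery and weak noise, the region of the $(\kappa,\tau)$ plane where the slave tracks the future of the master is bounded by the hyperbola $\kappa\tau=\pi/2$. Inside it, the three measures of [3] are given by (7), and the whole sequence of anticipation times is described by (6). The erroneous spikes and the minimum coupling reported in [3] disappear in this limit. The maximum coupling survives, and it is caused by an oscillatory instability of the slave at the knee.

We end with the limits of these results. They are asymptotic, they concern neurons that start at rest, and we have not estimated the constants at the value $\epsilon=0.008$ used in the simulations. Theorem 2 establishes the loss of tracking, but not that extra spikes appear immediately beyond the boundary. The borderline case $\kappa\tau=\pi/2$ is not treated, and the limits in Theorem 3 are taken after $\epsilon\to0$. Electronic neurons such as those of [2] could test how far the two scaling laws extend at finite $\epsilon$.
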